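\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\innp}[1]{\langle #1 \rangle}

\begin{document}

\title{\textbf{Cusp shapes are dense in polylogarithmic volume}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this article we measure how quickly cusp shapes become dense. For every flat $n$--manifold $M$, each similarity class of flat metrics on $M$ lies within $\ep$ of a cusp shape of a hyperbolic $(n+1)$--manifold whose volume is polynomial in $\log(1/\ep)$. For $n\geq 3$ this is sharp up to the exponent. Arithmetic manifolds, which supply the known proof of density, need volume at least a power of $1/\ep$.
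\end{abstract}

\section{Main results}

Let $M$ be a closed flat $n$--manifold with $n\geq 2$. A \emph{shape} on $M$ is a similarity class of flat metrics, and $\Cal{S}(M)$ denotes the space of shapes. Its topology is induced by the metric
\[ d(s,s')=\min_\phi\ \log\big(\|D\phi\|\,\|D\phi^{-1}\|\big), \]
where $\phi$ runs over the affine diffeomorphisms between representatives of $s$ and $s'$. Each cusp of a finite volume hyperbolic $(n+1)$--manifold has a flat cross-section, defined up to similarity. The points of $\Cal{S}(M)$ obtained in this way are the \emph{cusp shapes} of $M$. This article concerns the volume that is needed to approximate a given shape by a cusp shape.

The study of cusp cross-sections goes back to Farrell and Zdravkovska \cite{FZ}. Nimershiem \cite{Nim} proved that cusp shapes are dense for $n\leq 3$ and conjectured this for all $n$. Long and Reid \cite{LR} realized every flat manifold in an arithmetic orbifold. McReynolds \cite{McR07} proved that the cusp shapes of arithmetic orbifolds are dense in $\Cal{S}(M)$, and later \cite{McR09} replaced orbifolds by manifolds. Density has since been obtained under extra constraints, by Dang and Purcell \cite{DP} for $3$--manifolds of tunnel number one and by Chen and Rizzi \cite{CR} for cusp-transitive $4$--manifolds. McCoy and Sell \cite{MS} determined the arithmetic commensurability classes in which $M$ occurs. For general $M$, the approximating manifolds in these works are arithmetic, and we shall see that an error of $\ep$ then costs a power of $1/\ep$ in volume. Our main result lowers the cost to a power of $\log(1/\ep)$.

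\begin{thm}[Effective density]\label{T:Main}
For each $n\geq 2$ there is $a=a(n)$ with the following property. Given a flat $n$--manifold $M$ and $s_0\in\Cal{S}(M)$, there is $C$ such that for all $s\in\Cal{S}(M)$ and $0<\ep<1$, some hyperbolic $(n+1)$--manifold of volume at most
\[ C\big(e^{d(s_0,s)}+\log(1/\ep)\big)^a \]
has a cusp with cross-section $M$ and shape within $\ep$ of $s$.
\end{thm}

To say how far this can be improved, fix a compact set $\Omega\subset\Cal{S}(M)$ with nonempty interior. Let $V(\ep)$ be the infimum of those $V$ for which every point of $\Omega$ is within $\ep$ of a cusp shape of a hyperbolic manifold of volume at most $V$. Define $V_{\mathrm{ar}}(\ep)$ in the same way using only arithmetic manifolds, from all commensurability classes.

\begin{thm}[Rates of density]\label{T:Rates}
There are $a=a(n)$ and $c,C>0$ such that for all small $\ep$:
\begin{description}
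\item[(a)] if $n\geq 3$, then $\displaystyle\ c\,\frac{\log(1/\ep)}{\log\log(1/\ep)}\leq V(\ep)\leq C\big(\log(1/\ep)\big)^a$;
\item[(b)] if $n\geq 2$, then $\ c\,\ep^{-n/4}\leq V_{\mathrm{ar}}(\ep)\leq C\,\ep^{-a}$.
\end{description}
\end{thm}

Thus for $n\geq3$ we have $\log V(\ep)\asymp\log\log(1/\ep)$, whereas $\log V_{\mathrm{ar}}(\ep)\asymp\log(1/\ep)$. We do not determine the best exponents, and the value of $a$ given by our proof is large.

The idea behind Theorem~\ref{T:Main} is that a fraction whose denominator is a product of $r$ primes is a sum of $r$ fractions with small denominators. We cut the cusp along a hyperplane arrangement and stretch it by one small fraction at a time. The manifold is assembled from polynomially many arithmetic pieces with corners, each of which involves boundedly many of the primes. The holonomy of $M$ may force the hyperplanes to cross obliquely and non-generically, and most of the work lies in making the pieces fit at polynomial cost.

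Gluing arithmetic pieces is the method of Gromov and Piatetski-Shapiro \cite{GPS}. Commensurable pieces were glued by Agol \cite{Agol}, Belolipetsky and Thomson \cite{BT}, and Bergeron, Haglund and Wise \cite{BHW}, and Mila \cite{Mila} studied the denominators that such gluings create. Arithmetic pieces with corners appear in the hyperbolization of Charney and Davis \cite{CD}. Further debts are noted where they occur.

\section{Preliminaries}

Throughout, $c$ and $C$ denote positive constants that depend only on $M$ and on choices fixed once and for all, and $a$ denotes constants that depend only on $n$. Covers may be disconnected, non-surjective or empty. The \emph{degree} of a map is the largest cardinality of a fiber.

\subsection{Flat manifolds and their shapes}

By the Bieberbach theorems we may write $\pi=\pi_1(M)$ as a subgroup of $\Z^n\rtimes\Theta$ with translation subgroup $b\Z^n$, where $\Theta<\GL(n;\Z)$ is the holonomy group and $b=|\Theta|$. The order of $\Theta$ is bounded in terms of $n$, and $-\Id\notin\Theta$ because $\pi$ is torsion free. Fix a $\Theta$--invariant positive definite form $f$ that is even on $\Z^n$. Norms on $\R^n$ are taken with respect to $f$.

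Let $\Cal{E}$ be the algebra of endomorphisms of $\R^n$ commuting with $\Theta$. Its integral points form a lattice $\Cal{E}_\Z$ in it. For invertible $G\in\Cal{E}$, let $s(G)$ be the shape of $\R^n/G\pi G^{-1}$. Taking square roots of invariant forms shows that every shape $s$ equals $s(G)$ for some $G$ with $\|G\|\,\|G^{-1}\|=e^{d(s(\Id),s)}$. Moreover,
\begin{equation}\label{E:Dist}
d\big(s(G),s(G')\big)\leq\log\big(\|G'G^{-1}\|\,\|GG'^{-1}\|\big).
\end{equation}

\subsection{Hyperbolic space and congruence groups}

Extend $f$ to a form $\innp{\cdot,\cdot}$ on $\Q^n\oplus\Q\ell\oplus\Q\ell'$, where $\ell,\ell'$ are isotropic, orthogonal to $\Q^n$, and $\innp{\ell,\ell'}=-1$. We identify its hyperboloid $\Hy^{n+1}$ with the upper half-space $\R^n\times\R^+$, so that $\ell$ represents $\infty$ and $\ell'+x+\frac12|x|^2\ell$ represents $x\in\R^n$. For $\xi$ isotropic and $y\perp\xi$, the map
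\[ \eta_\xi(y)\colon v\longmapsto v-\innp{v,\xi}y+\innp{v,y}\xi-\tfrac12\innp{y,y}\innp{v,\xi}\xi \]
translates the horospheres at $\xi$. In particular $\eta_\ell(y)$ is the translation of $\R^n$ by $y$.

For an integral Lorentzian lattice $L$, let $\Ort^+(L)$ be the group of automorphisms preserving the hyperboloid. Let $\Cal{B}_\beta$ be the family of horoballs $B_\xi=\{x:|\innp{x,\xi}|\leq\beta\}$, where $\xi\in L$ is primitive and isotropic. We always take $\beta$ so small that these are disjoint, and call the complement of their interiors the \emph{thick part}. We use two standard consequences of reduction theory \cite{BHC}. First, $\Ort^+(L)$ acts cocompactly on the thick part. Second, the tuples in $L$ that have a given Gram matrix and span a nondegenerate subspace fall into finitely many $\Ort^+(L)$--orbits.

For an integer $t\geq1$, put $L_t=\Z^n\oplus\Z t^{-1}\ell\oplus\Z t\ell'$. Let $\Ga^t$ be the principal congruence subgroup of $\Ort^+(L_t)$ of level $m$, where $m\geq3$ will be fixed in Proposition~\ref{P:Complete}. The group $\Ga^t$ is torsion free, normalized by $\Theta$, and conjugate to $\Ga=\Ga^1$ by the dilation $x\mapsto x/t$. Its stabilizer of $\infty$ is $(m/t)\Z^n$. Since $\Ga^{t'}$ contains the subgroup of level $m(tt')^2$ in $\Ort^+(L_t)$, we have
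\begin{equation}\label{E:Index}
[\Ga^t:\Ga^t\cap\Ga^{t'}]\leq (tt')^a.
\end{equation}

For a rational subspace $F\subset\R^n$, put $P(F)=F\times\R^+$. If $P=P(F)$ and $\Delta$ is a group of isometries, $\Delta_P$ is the subgroup fixing every vector of $F^\perp\subset\R^n$ in the linear model. When $\Delta$ has finite index in some $\Ga^t$, the manifold $Z=P/\Delta_P$ has finite volume, or is a line if $F=0$. We write $\partial Z$ for the disjoint union of its cusp cross-sections, which is a pair of points for a line. The same notation applies to finite covers of $Z$.

\subsection{A system of directions}

Let $U=\Theta\times\{1,\dots,n\}^2$. For each $i$ choose a basis $\lambda_{i1},\dots,\lambda_{in}$ of $\Hom(\Z^n,\Z)$. For $u=(h,i,j)\in U$ put
\[ \lambda_u=\lambda_{ij}\circ h^{-1},\qquad w_u=h\mathbf{e}_i/\mu, \]
where $\mathbf{e}_i$ is the standard basis vector and $\mu$ is a positive integer. As $\Theta$ contains no nontrivial scalar and $\SL(n;\Z)$ is Zariski dense in $\SL(n;\R)$, we can arrange that no two $\lambda_u$ are proportional. We take $\mu$ so large that $\sum_u|w_u|\,\|\lambda_u\|\leq 1/2$. Then every map
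\begin{equation}\label{E:PL}
x\longmapsto x+\sum_{u\in U}\psi_u(\lambda_u(x))\,w_u,\qquad \psi_u\colon\R\to\R\ \text{ $1$--Lipschitz},
\end{equation}
is a homeomorphism of $\R^n$. A \emph{slope} is one of the finitely many linear maps $\Id+\sum_{u\in S}w_u\otimes\lambda_u$ with $S\subset U$. For $I\subset U$, put
\[ E_I=\bigcap_{u\in I}\ker\lambda_u,\qquad R_I=\{x\in\R^n:\lambda_u(x)\in\Z\text{ for all }u\in I\}. \]
Fix an integer $k\geq1$ such that $R_I\subset E_I+k^{-1}\Z^n$ for every $I$.

\section{Proofs of Theorem~\ref{T:Main} and Theorem~\ref{T:Rates}}

The proof of Theorem~\ref{T:Main} has three steps. We first embed certain unions of totally geodesic manifolds in covers of controlled degree. We then use these covers to build an orbifold with a prescribed cusp. Finally we pass to a manifold cover. The lower bounds in Theorem~\ref{T:Rates} are proved last.

\subsection{Completing partial covers}

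Fix a slope $A$ and a set $I\subset U$. For $J\supset I$, put $P_J=P(AE_J)$ and $M_J=P_J/\Ga_{P_J}$. There are natural immersions $M_{J'}\to M_J$ for $J\subset J'$. By the cusps of $M_I$ we mean the images of the sets $B_\xi\cap P_I$, where $B_\xi$ runs over the family $\Cal{B}_\beta$ of the lattice $L_1$. A \emph{partial cover} of $M_I$ is a space $Y$, written as a union of closed subsets $Y_\infty$ and $Y_u$ for $u\notin I$, with a map $\varphi\colon Y\to M_I$ such that:
\begin{description}
\item[(i)] for each nonempty $J\subset U\setminus I$, the set $\bigcap_{u\in J}Y_u$ is a finite cover of $M_{I\cup J}$, and these covering maps commute with the inclusions, the natural immersions and $\varphi$;
\item[(ii)] $Y_\infty$ is the preimage of the cusps of $M_I$, and is a finite cover of them.
\end{description}

\begin{prop}\label{P:Complete}
There are $\beta$, $m$ and $C$ such that, for all $A$ and $I$, every partial cover of $M_I$ of degree $D$ embeds over $M_I$ in a cover of degree at most $CD$.
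\end{prop}

We need two lemmas. In the first, $v_u\in\Z^n$ is a normal vector to $A\ker\lambda_u$, and a \emph{wall} is a hyperplane $(\gamma v_u)^\perp$ with $\gamma\in\Ga$ and $u\in U$.

\begin{lemma}\label{L:Near}
Given $R$, the following holds for all small $\beta$ and then all large $m$. If $x$ lies in the thick part, the walls and horoballs that come within $R$ of $x$ have a common point.
\end{lemma}

\begin{proof}
Inner products in $L_1$ are integers. So for small $\beta$ the horoballs are more than $2R$ apart, and each is more than $2R$ from every wall that does not pass through its center. This choice does not depend on $m$.

Let $v_i'=\gamma_iv_{u_i}$ be the normals of the walls near $x$. By cocompactness, they lie in an $\Ort^+(L_1)$--translate of a finite set that is independent of $x$ and $m$. Also $v_i'\equiv v_{u_i}\pmod m$. For large $m$ this forces $v_i'=v_j'$ whenever $u_i=u_j$. It also forces the $v_i'$ to have the Gram matrix of the $v_{u_i}$ and to satisfy their linear relations, since finitely many relations suffice for each subset of $U$. Hence the $v_i'$ span a positive definite space, and the walls meet in a nonempty subspace. At most one horoball comes within $R$ of $x$. Its center is orthogonal to every $v_i'$, so it meets this subspace.
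\end{proof}

The second lemma is a linear form of the separability theorem of Bergeron, Haglund and Wise \cite{BHW}, and we use their cubulation by rational hyperplanes. The flats in the proof are those of Hruska and Wise \cite{HrW}, and closing them up to tori is an idea found in \cite{Wise}. The last step is the canonical completion of Haglund and Wise \cite{HW}, whose degree was exploited by Hagen and Patel \cite{HP}. We give a full proof because we need uniform constants in the presence of cusps.

\begin{lemma}\label{L:Sep}
Let $L$ be an integral Lorentzian lattice whose hyperbolic space $P$ has dimension at least $2$. Fix $\beta$, and let $G(m)$ be the principal congruence subgroup of level $m$ in $G=\Ort^+(L)$. For every large $m$ there is $C$ with the following property. Suppose that $\La<G(m)$ preserves a closed convex set $X\subset P$ with nonempty interior, that $X$ contains every member of $\Cal{B}_\beta$ it meets, and that the intersection of $X$ with the thick part is covered by $D$ orbits of unit balls under $\La$. Then there is $\La<\Delta<G(m)$ with $[G(m):\Delta]\leq CD$ such that $\operatorname{int}(X)/\La$ embeds in $P/\Delta$.
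\end{lemma}

\begin{proof}
\emph{The cube complex.} Rational hyperplanes are dense and the thick part is cocompact. So we can choose a family $\Cal{A}$, made of finitely many $G$--orbits of rational hyperplanes, with two properties. Every unit segment starting in the thick part crosses a member of $\Cal{A}$ transversally. When a rational boundary point is placed at $\infty$, the Euclidean normals of the members through it span.

Let $\Cal{C}$ be Sageev's CAT(0) cube complex \cite{Sag} of $\Cal{A}$. A vertex is a choice of an open half-space for each member of $\Cal{A}$, such that the half-spaces meet pairwise and all but finitely many contain a given point. An edge reverses one choice. Each point of $P$ on no member of $\Cal{A}$ defines a vertex, and we call these vertices \emph{real}. By the choice of $\Cal{A}$, every nontrivial element of $G(3)$ or $G(m)$ has a power that maps some half-space properly into itself. Hence these groups act freely on the vertices.

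For a rational boundary point $\xi$, let $F_\xi$ be the convex subcomplex in which each hyperplane not through $\xi$ is oriented towards $\xi$. It is a grid $\Z^j$, with one coordinate for each parallel class of hyperplanes through $\xi$. The stabilizer $G(3)_\xi$ acts on it by translations, with finitely many orbits of real vertices. Place $\xi$ at $\infty$, with $B_\xi$ at height one. If the closures of all vertical half-spaces of a vertex $x\in F_\xi$ meet a set of bounded Euclidean diameter, then $x$ is at bounded distance from a real vertex of $F_\xi$. This applies in each of the following cases:
\begin{itemize}
\item $x$ lies in a second grid $F_\zeta$ (use the point $\zeta$);
\item $x$ has an edge outside $F_\xi$ (use the half-ball under its hyperplane);
\item every half-space of $x$ meets a convex set disjoint from $B_\xi$ (use that set).
\end{itemize}
Fix a bound $\rho$ valid in all three cases. Call a vertex \emph{deep} if it lies in some $F_\xi$ at distance more than $\rho$ from the real vertices of $F_\xi$, and \emph{shallow} otherwise.

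The primitive normals of pairwise crossing members of $\Cal{A}$ have bounded inner products, and they are distinct modulo the radical of their span. So such families have bounded size, and the maximal cubes correspond to the maximal families. Those with nondegenerate span form finitely many $G$--orbits. Any other maximal family passes through a rational point $\xi$. Its cube lies in $F_\xi$, because each remaining hyperplane misses some member of the family and is oriented towards that member. The pairs $(x,\xi)$ with $x\in F_\xi$ shallow also form finitely many orbits. It follows that there are finitely many $G$--orbits of shallow vertices and, as vertex stabilizers are finite, that $\Cal{C}$ has bounded valence.

\emph{Colors.} Call two hyperplanes neighbors if they are dual to edges with a common vertex. At a deep vertex, neighbors either cross or are consecutive in a parallel class. So there are finitely many $G$--orbits of neighboring pairs. Color each hyperplane, and each edge dual to it, by its primitive normal $\pm v$ modulo $m$. Say that two colors \emph{commute} if they are carried by some pair of crossing hyperplanes. For large $m$, neighbors have different colors. Moreover, neighbors with commuting colors have the Gram matrix of a crossing pair, and therefore cross. Thus the $1$--skeleton of every convex subcomplex has this property:
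\begin{itemize}
\item[$(*)$] the edges at a vertex have distinct colors, and two of them with commuting colors $p,p'$ lie on a closed path colored $p,p',p,p'$.
\end{itemize}
Let $\Cal{W}$ be the right-angled Coxeter group on the colors with these commutation relations. It acts on the vertices of any graph with property $(*)$. A generator moves a vertex along the edge of that color if there is one, and fixes it otherwise.

\emph{The hull of $X$.} Let $\Cal{C}_X$ be the convex subcomplex spanned by the vertices all of whose half-spaces meet $X$. If $B_\xi\subset X$, then $F_\xi\subset\Cal{C}_X$. Otherwise $X$ misses $B_\xi$, and $\Cal{C}_X$ contains no deep vertex of $F_\xi$. Assign to each shallow vertex $x$ a point $p(x)$ of the thick part, equivariantly under $G(3)$. We claim that for shallow $x\in\Cal{C}_X$ the distance from $p(x)$ to $X$ is bounded independently of $X$.

If not, there are a fixed $x$ and convex sets $X_i$, each containing the horoballs it meets, such that $x\in\Cal{C}_{X_i}$ and the $X_i$ converge to a boundary point $\zeta$. If $\zeta$ is irrational, the ray from $p(x)$ to $\zeta$ crosses infinitely many members of $\Cal{A}$. So some half-space of $x$ misses a neighborhood of $\zeta$, which is impossible. The same holds if $\zeta$ is rational and $x\notin F_\zeta$. If $x\in F_\zeta$, place $\zeta$ at $\infty$. For large $i$ the set $X_i$ does not contain $B_\zeta$, so it misses $B_\zeta$ and has bounded Euclidean diameter. As it tends to $\infty$, it eventually misses a vertical half-space of $x$. This proves the claim. The point of $X$ nearest to $p(x)$ is in the thick part, so $\Cal{C}_X$ has at most $CD$ orbits of shallow vertices under $\La$.

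\emph{Completion.} The shallow vertices of $F_\xi=\Z^j$ lie at bounded distance from the subspace spanned by the translations $G(3)_\xi$. Choose, equivariantly under $G(m)$, a subgroup $Z_\xi<\Z^j$ spanning a complement to this subspace. After replacing it by a multiple, $Z_\xi$ preserves colors, and its nonzero elements move the set of shallow vertices of $F_\xi$ to distance more than $2$ from itself. These choices do not involve $X$.

Take the graph spanned by the shallow vertices of $\Cal{C}_X$. For each $\xi$ with $B_\xi\subset X$, attach the $1$--skeleton of $F_\xi/Z_\xi$ along its shallow part. The resulting graph $\Cal{G}$ satisfies $(*)$, since every edge or square with a deep vertex lies in the grid of that vertex. It has bounded valence, and each vertex is at bounded distance from a shallow one. Hence $\Cal{W}$ acts, on the right, on the set of $\La$--orbits $[x]$ of vertices of $\Cal{G}$, and this set has at most $CD$ elements.

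Reading colors along paths in $\Cal{C}$ gives well-defined elements $\omega(x,y)\in\Cal{W}$ for all vertices $x,y$. Fix a real vertex $x_0$ coming from $\operatorname{int}(X)$. Then $\gamma\mapsto\omega(x_0,\gamma x_0)$ is a homomorphism $G(m)\to\Cal{W}$. Let $\Delta<G(m)$ be the stabilizer of $[x_0]$, which has index at most $CD$. A real vertex $x$ coming from $\operatorname{int}(X)$ is joined to $x_0$ through other such vertices, so $[x_0]\,\omega(x_0,x)=[x]$. In particular $\La<\Delta$. If $\gamma\in\Delta$ takes one such vertex $x$ to another, then
\[ [\gamma x]=[x_0]\,\omega(x_0,\gamma x_0)\,\omega(x_0,x)=[x]. \]
As the action on vertices is free, $\gamma\in\La$.
\end{proof}

The next argument is a combination theorem in the spirit of Baker and Cooper \cite{BC}.

\begin{proof}[Proof of Proposition~\ref{P:Complete}]
We first choose the constants. Let $S,S'$ be two of the subspaces $P_{I\cup\{u\}}$, or let $S$ be one of them and $S'$ a horoball of $P_I$ centered on it. For $x\in S$ and $x'\in S'$, let $y$ be the point of $S\cap S'$ nearest to $x$. The angle at $y$ between $x$ and $x'$ is bounded below, so
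\begin{equation}\label{E:Corner}
d(x,y)+d(y,x')\leq d(x,x')+c_0,
\end{equation}
where $d$ is hyperbolic distance and $c_0$ is independent of $\beta$ and $m$. The local-to-global principle for quasi-geodesics \cite[Ch.~3]{CDP} provides $R$ with the following property. If every subpath of length $l\leq R$ of a path has endpoints at least $l-c_0$ apart, then the path is at bounded Hausdorff distance from the geodesic with the same endpoints, and these endpoints are distinct when its length is at least $R$. Take $\beta$ from Lemma~\ref{L:Near} for this $R$. Take $m$ large enough for Lemma~\ref{L:Near} and for the application of Lemma~\ref{L:Sep} below. There are only finitely many pairs $A,I$ to consider.

Let $\widetilde Y$ be the universal cover of a component of $Y$, with its path metric, and let $\delta\colon\widetilde Y\to P_I$ lift $\varphi$. A \emph{sheet} is a component of the preimage of $Y_\infty$ or of some $Y_u$. The map $\delta$ carries each sheet isometrically onto the intersection of $P_I$ with a horoball or a wall. By (i) and (ii),
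\begin{equation}\label{E:Pair}
\delta(S\cap S')=\delta(S)\cap\delta(S')\quad\text{whenever the sheets $S$ and $S'$ meet.}
\end{equation}
For distinct sheets that meet, the pair of images is a $\Ga$--translate of a pair as in \eqref{E:Corner}.

Consider a path in $\widetilde Y$ of length at most $R$ that is not contained in a horoball sheet. Its image meets the thick part. Apply Lemma~\ref{L:Near}, including the walls $v_u^\perp$ with $u\in I$. It shows that the images of the sheets met by the path have a common point $y$. Order these sheets so that each meets an earlier one, and suppose that $S_1,\dots,S_j$ have a common point. If $S_{j+1}$ meets $S_i$ with $i\leq j$, then all of $S_1,\dots,S_{j+1}$ meet $S_i$. By \eqref{E:Pair}, the unique point of $S_i$ over $y$ lies in all of them. By induction, all the sheets met by the path have a common point.

Thus two points at distance at most $R$ in $\widetilde Y$ lie in sheets that meet. By \eqref{E:Pair} and \eqref{E:Corner}, $\delta$ does not identify them, and it decreases their distance by at most $c_0$. The choice of $R$ now shows that $\delta$ is injective and that its image $X_0$ is uniformly quasiconvex. So the component is $X_0/\La$ for a subgroup $\La<\Ga_{P_I}$.

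If $\dim P_I=1$, the component embeds in $M_I$. Otherwise let $X$ be the closed $1$--neighborhood in $P_I$ of the convex hull of $X_0$. It lies within a distance $\kappa$ of $X_0$ that depends only on $c_0$ and $n$. Since $X_0$ contains every horoball of $P_I$ in $\Cal{B}_\beta$ that it meets, the same is true of $X$ and $\Cal{B}_{\beta'}$ for $\beta'=e^{-\kappa-1}\beta$. Apply Lemma~\ref{L:Sep} to $\beta'$ and the lattice $L_1\cap\operatorname{span}(P_I)$, and intersect the resulting group with $\Ga_{P_I}$. This embeds the component in a cover of $M_I$.

The compact part of $Y$ is covered by $CD$ unit balls, centered at the preimages of a fixed finite set. So the numbers of orbits of balls needed in Lemma~\ref{L:Sep}, summed over the components of $Y$, total at most $CD$. The disjoint union of the covers obtained is as required.
\end{proof}

\subsection{Orbifolds with a prescribed cusp}

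With $m$ now fixed, choose an integer $t_0\geq1$ such that $k^{-1}A\Z^n\subset(m/t_0)\Z^n$ for every slope $A$.

\begin{prop}\label{P:Orbifold}
Let $r\geq3$, let $q_0<\dots<q_r$ be the first $r+1$ primes greater than $r$, and put $q=q_0\cdots q_r$. Let $\alpha_u\in[r/3,2r/3]\cap q^{-1}\Z$ depend only on the $\Theta$--orbit of $u\in U$, and put
\[ B=r\,\Id+\sum_{u\in U}\alpha_u\,w_u\otimes\lambda_u. \]
Then $\Ort^+(L_{t_0}\otimes\Z[1/q])$ contains a lattice of covolume at most $Cr^a$ whose stabilizer of $\infty$ is $B\Z^n\rtimes\Theta$.
\end{prop}

Call a quantity \emph{tame} if it is at most $Cr^a$. Each $q_j$ is tame, although $q$ is not. We first set up a system of flat tori, and then prove a lemma that extends it to a system of hyperbolic manifolds.

By partial fractions, $\alpha_u=\sum_{j=1}^r\alpha_{u,j}$ with $\alpha_{u,j}\in(q_0q_j)^{-1}\Z$. Moving multiples of $1/q_0$ between the terms, we may assume that they differ by at most $1/q_0$. Then $0<\alpha_{u,j}<1$. We make the same choice along each $\Theta$--orbit. For each $u$, cut a circle $\R/r\Z$ into the $2r$ arcs
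\[ [\,j-1,\ j-1+\alpha_{u,j}\,]\quad\text{and}\quad[\,j-1+\alpha_{u,j},\ j\,],\qquad 1\leq j\leq r. \]
Both of these arcs have \emph{index} $j$, and the first is called \emph{steep}.

A \emph{cube} $\tau$ is a choice, for each $u$, of an arc or a cut point $\tau_u$ of the $u$th circle. Let $I(\tau)$ be the set of $u$ for which $\tau_u$ is a cut point, and put $\dim\tau=|I(\tau)|$. Write $\tau\leq\sigma$ if $\sigma$ arises from $\tau$ by replacing some arcs by one of their endpoints. These are the cells of a product of cycles, and $\Theta$ acts on them through its action on $U$. There are $(2r)^{|U|}$ vertices, and each cube is comparable with boundedly many others.

For a vertex $z$, let $j(z_u)$ be the index of the arc $z_u$, and put
\[ A_z=\Id+\sum_{z_u\text{ steep}}w_u\otimes\lambda_u,\qquad D_z=q_0\prod_{u\in U}q_{j(z_u)},\qquad\Ga_z=\Ga^{t_0D_z}. \]
The number $D_z$ is tame. Abbreviate $E_\tau=E_{I(\tau)}$ and $R_\tau=R_{I(\tau)}$. The slopes $A_z$ of the vertices $z\leq\tau$ all have the same restriction $A_\tau$ to $E_\tau$. Put
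\[ P_\tau=P(A_\tau E_\tau),\qquad\Ga_\tau=\bigcap_{z\leq\tau}(\Ga_z)_{P_\tau},\qquad Z_\tau=P_\tau/\Ga_\tau. \]
For any vertex $z\leq\tau$, a dilation conjugates $\Ga_z$ to $\Ga$. By \eqref{E:Index}, this exhibits $Z_\tau$ as a cover of tame degree of the manifold $M_{I(\tau)}$ for the slope $A_z$.

A \emph{diagram} is a family of spaces $X_\tau$ with commuting maps $X_\sigma\to X_\tau$ for $\tau\leq\sigma$, and with a compatible action of $\Theta$ by maps $h\colon X_\tau\to X_{h\tau}$. The $Z_\tau$ and the $\partial Z_\tau$ form diagrams. Maps between diagrams are required to respect all of this structure. A diagram is \emph{clean} if its maps are embeddings and, for each $x\in X_\tau$, there is a greatest cube $\sigma\geq\tau$ with $x\in X_\sigma$.

The endpoints of an arc are distinct modulo $1$, so the spaces
\[ T_\tau=\{x\in\R^n/\Z^n:\lambda_u(x)\equiv\tau_u\ (\mathrm{mod}\ 1)\text{ for all }u\in I(\tau)\} \]
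form a clean diagram $T$. Let $D_\tau$ be the greatest common divisor of the $D_z$ with $z\leq\tau$. The cut points $\tau_u$ lie in $D_\tau^{-1}\Z$, so each point of $T_\tau$ can be written as $x_0+y$ with $x_0\in(kD_\tau)^{-1}\Z^n$ and $y\in E_\tau$. Send it to $A_\tau y$ in the cross-section of the cusp of $Z_\tau$ at $\infty$. By the choice of $t_0$, the image does not depend on the decomposition. We obtain a diagram of covers $T_\tau\to\partial Z_\tau$ of tame degree. Give $T_\tau$ the flat metric $A_\tau^*f$, so that the inclusions are isometric.

\begin{lemma}\label{L:Diagram}
There is a clean diagram of covers $Y_\tau\to Z_\tau$ of tame degree such that $\partial Y$ is the disjoint union of $T$ and another diagram. Moreover, the $\partial Y_\tau$ carry flat metrics, induced by horospheres, for which the inclusions are isometric.
\end{lemma}

\begin{proof}
By downward induction on $i$, we construct two clean diagrams of covers of tame degree. The first consists of $Y_\tau\to Z_\tau$ for $\dim\tau\geq i$. The second consists of $T^i_\tau\to\partial Z_\tau$ for all $\tau$. We require that $T_\tau^i=\partial Y_\tau$ when $\dim\tau\geq i$, and that $T^i$ have the properties claimed for $\partial Y$. We start with $T^{|U|+1}=T$. The number of steps is bounded in terms of $n$, so it suffices that each step preserve tameness.

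\emph{Construction of $Y_\tau$.} Suppose the data are given for $i+1$, and let $\dim\tau=i$. Choose a vertex $z\leq\tau$ and view $Z_\tau$ as a cover of $M_I$, where $I=I(\tau)$. Let $Y_\infty$ be the cover of the cusps of $M_I$ with cross-section $T_\tau^{i+1}$. Glue the $Y_\sigma$ with $\sigma>\tau$ to one another along the inclusions, and to $Y_\infty$ along their cusps. Call the result $Y$.

Since both diagrams are clean, each piece embeds in $Y$. Two pieces $Y_\sigma,Y_{\sigma'}$ meet in the piece of the least cube above $\sigma$ and $\sigma'$, and are disjoint if there is no such cube. Hence $Y$ is a partial cover of $M_I$ of tame degree, where $Y_u$ is the disjoint union of the two pieces with $I(\sigma)=I\cup\{u\}$. Proposition~\ref{P:Complete} embeds it in a cover of $M_I$. The map $Y\to M_I$ factors through $Z_\tau$, so pulling back gives a cover $p\colon Y'\to Z_\tau$ of tame degree that contains $Y$.

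The group $\Theta$ preserves every $L_t$, and hence its horoballs. So the stabilizer $\Theta_\tau$ of $\tau$ acts on $Y$. Put
\[ Y_\tau=\big\{(y_h)_{h\in\Theta_\tau}: y_h\in Y',\ h\,p(y_h)\text{ is independent of }h\big\}. \]
This is a cover of $Z_\tau$ of tame degree. The group $\Theta_\tau$ acts on it by permuting coordinates, and $y\mapsto(h^{-1}y)_h$ embeds $Y$ equivariantly. We do this for one cube in each $\Theta$--orbit and transport the result to the others. The enlarged diagram is clean, and $T^{i+1}_\tau$ is a union of components of $\partial Y_\tau$.

\emph{Construction of $T^i$.} Let $N$ be any other component of $\partial Y_\tau$. For every cube $\rho\leq\tau$, we add to $T_\rho^{i+1}$ a disjoint copy of
\[ N_\rho=N\times(R_\rho/R_\tau). \]
Then $N_\tau=N$, and no other cube of dimension at least $i$ is affected. The diagram remains clean, since the greatest cube of a point $(y,x)$ is determined by the set of $u\in I(\tau)$ with $\lambda_u(x)\in\Z$.

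It remains to map $N_\rho$ to $\partial Z_\rho$. Write $N$ as the quotient of a horosphere of $P_\tau$ by a subgroup of $\Ga_\tau$. Let $\xi$ be $t_1$ times the future-pointing primitive vector of $\bigcap_{z\leq\tau}L_{t_0D_z}$ that represents its center. Let $\operatorname{pr}$ be the orthogonal projection of $\R^n$ onto $(A_\tau E_\tau)^\perp$. The maps $\operatorname{pr}\circ A_\rho$ are rational and come from a fixed finite list. So we can fix the positive integer $t_1$, independently of $r$, such that
\[ \eta_\xi(\operatorname{pr}A_\rho v)\in\Ga_\rho\quad\text{for all }v\in E_\rho\cap k^{-1}\Z^n. \]
Given $(y,x)\in N_\rho$, lift $y$ to a point $\tilde y$ of the horosphere, and write $x=x_0+v$ with $x_0\in k^{-1}\Z^n$ and $v\in E_\rho$. Send $(y,x)$ to the class of $\eta_\xi(\operatorname{pr}A_\rho v)\,\tilde y$ in $\partial Z_\rho$.

This is well defined by the choice of $t_1$, since $R_\tau\subset E_\tau+k^{-1}\Z^n$ and $\operatorname{pr}A_\rho$ vanishes on $E_\tau$. It does not depend on the lift of the cusp, because $\gamma\eta_\xi(v')\gamma^{-1}=\eta_{\gamma\xi}(v')$ for $\gamma\in\Ga_\tau$ and $v'\in(A_\tau E_\tau)^\perp$. The maps are therefore $\Theta$--equivariant, and they commute with the inclusions. They are covers, because $\operatorname{pr}A_\rho$ identifies $E_\rho/E_\tau$ with the normal space of $P_\tau$ in $P_\rho$. The horosphere $\innp{\cdot,\xi}=-1$ induces compatible metrics on all the $N_\rho$.

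Finally we bound the degrees. If $\eta_\xi(v')\in\Ga_\rho$, then $v'$ has tame denominator modulo $\xi$. So a tame multiple of $v'$ is the sum of a vector of $\operatorname{pr}A_\rho(E_\rho\cap\Z^n)$ and a vector $v''$ with $\eta_\xi(v'')\in\Ga_\tau$. Hence the degree of $N_\rho$ is at most a tame multiple of that of $N$. The number of components $N$ is tame as well, which completes the induction.
\end{proof}

Note that each new cusp in this proof is confined to the faces of a single cube. This is why it involves only boundedly many of the primes.

\begin{proof}[Proof of Proposition~\ref{P:Orbifold}]
If $e$ is a $1$--dimensional cube with vertices $z,z'$, then $Y_e$ is an embedded totally geodesic hypersurface in both $Y_z$ and $Y_{z'}$. It is co-oriented by $\lambda_u$, where $I(e)=\{u\}$. Cut each $Y_z$ along all of these hypersurfaces. For each $e$, glue the positive side of $Y_e$ in $Y_z$ to the negative side in $Y_{z'}$, and the negative side in $Y_z$ to the positive side in $Y_{z'}$. The resulting space $W$ has tame volume and an isometric action of $\Theta$.

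We check that $W$ is a hyperbolic manifold. Let $y\in Y_z$ have greatest cube $\sigma$, and lift its image in $Z_\sigma$ to a point of $P_\sigma$. For each vertex $z'\leq\sigma$, this identifies a neighborhood of $y$ in $Y_{z'}$ with one small ball about that point. The hypersurfaces through $y$ become the $P(A_{z'}\ker\lambda_u)$ with $u\in I(\sigma)$. After cutting, we have one sector for each pair $(z',K)$, where $K$ is a chamber of the arrangement $\{\ker\lambda_u\}_{u\in I(\sigma)}$. This sector is the part of the ball above $A_{z'}K$.

In these charts every gluing map is the identity, and crossing $\ker\lambda_u$ changes only the $u$th coordinate of $z'$. So the sectors assemble in classes $\{(z(K),K)\}_K$, where $z(K)_u$ depends only on the sign of $\lambda_u$ on $K$ for $u\in I(\sigma)$ and is constant for the other $u$. The map that equals $A_{z(K)}$ on each $K$ has the form \eqref{E:PL}, and is therefore a homeomorphism. Hence the sectors of each class fill the ball exactly once, as required.

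The charts just described have transition maps in the groups $\Ga_z$. The metrics on $\partial Y$, after a common rescaling, give cusp cross-sections that match along each $Y_e$. Thus $W$ is the union of a compact set and finitely many cusps over closed flat manifolds, and so it is complete.

We now identify one cusp. Let $\psi_u\colon\R\to\R$ vanish at $0$, with derivative $1$ over the steep arcs of the $u$th circle and $0$ over the others. Let $\Psi$ be the homeomorphism \eqref{E:PL} for these functions. It commutes with $\Theta$ and satisfies
\[ \Psi(x+rv)=\Psi(x)+Bv\qquad(v\in\Z^n). \]
For generic $x\in\R^n/r\Z^n$, let $z(x)$ be the vertex whose arcs contain the numbers $\lambda_u(x)$. The derivative of $\Psi$ at $x$ is $A_{z(x)}$. Send $x$ to its class in $T_{z(x)}=\R^n/\Z^n$. By the gluing rule, this extends to a $\Theta$--equivariant local isometry from $(\R^n/r\Z^n,\Psi^*f)$ onto a cusp cross-section of $W$. Two generic points with the same image differ by some $v\in\Z^n$ with every $\lambda_u(v)\in r\Z$, and then $v\in r\Z^n$. So the map is an isometry.

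Let $\La$ be the group of all lifts of elements of $\Theta$ to the universal cover of the component of $W$ containing this cusp. Develop from the chart along the vertical ray over $x=0$, in which the cusp is parametrized by $\Psi$. Then $\La$ has tame covolume, and its stabilizer of $\infty$ is $B\Z^n\rtimes\Theta$. It lies in the group generated by $\Theta$ and the $\Ga_z$, which preserves $L_{t_0}\otimes\Z[1/q]$.
\end{proof}

\subsection{From orbifolds to manifolds}

We need a uniform version of McReynolds's passage to torsion free covers \cite{McR09}. Congruences between isometries refer to their matrices in a basis of $L_{t_0}$.

\begin{prop}\label{P:Cover}
There is an integer $\nu\geq3$ with the following property. Let $g\in\Id+\nu\Cal{E}_\Z$, put $N=t_0b\nu|\det g|$, and let $q$ be prime to $N$. Let $B\in\Cal{E}_\Z\otimes\Z[1/q]$ satisfy $B\equiv\Id\pmod N$. Suppose $\La<\Ort^+(L_{t_0}\otimes\Z[1/q])$ is a lattice whose stabilizer of $\infty$ is $B\Z^n\rtimes\Theta$. Then $\Hy^{n+1}/\La$ has a manifold cover of degree at most $N^{(n+2)^2}$ that has a cusp with cross-section $M$ and shape $s(Bg)$.
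\end{prop}

\begin{proof}
Let $p$ be a prime. The closure of $\pi$ in $\GL(n+2;\Z_p)$ consists of the maps $x\mapsto hx+v+by$, where $x\mapsto hx+v$ lies in $\pi$ and $y\in\Z_p^n$. Suppose that one of these has order $p$, and put $S=\Id+h+\dots+h^{p-1}$. Then $h$ has order $p$, and $S(v+by)=0$ has a solution $y\in\Z_p^n$. Since $Sv\in b\Z^n$, it also has the solution $-Sv/(pb)$ over $\Z[1/p]$. It therefore has a solution over $\Z$, which is impossible because $\pi$ is torsion free.

The elements of order $p$ in $\GL(n+2;\Z_p)$ form a compact set. So none of them is congruent to an element of $\pi$ modulo a high enough power of $p$. A rational matrix of size $n+2$ can have prime order $p$ only if $p\leq n+3$. Let $\nu\geq 3$ be the product of such powers over these primes.

Let $\La'$ consist of the elements of $\La$ that are congruent modulo $N$ to an element of $g\pi g^{-1}$. Its index is at most $N^{(n+2)^2}$. It is torsion free, because $g\pi g^{-1}$ and $\pi$ agree modulo $\nu$. For $v\in\Z^n$, the maps $x\mapsto hx+Bv$ and $x\mapsto hx+v$ are congruent modulo $N$. The kernel of reduction modulo $N$ on $\Z^n\rtimes\Theta$ is $(N/t_0)\Z^n$, which lies in the translation subgroup $bg\Z^n$ of $g\pi g^{-1}$. Hence the stabilizer of $\infty$ in $\La'$ is $(Bg)\pi(Bg)^{-1}$.
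\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By the triangle inequality we may assume that $s_0=s(\Id)$. Let $\Cal{O}$ be the set of maps $\Id+\sum_u x_u\,w_u\otimes\lambda_u$, where $x_u\in[1/3,2/3]$ is constant on $\Theta$--orbits. It is a compact set of invertible elements of $\Cal{E}$. The maps $\mathbf{e}_i\otimes\lambda_{ij}$ span all endomorphisms, so their averages over $\Theta$ span $\Cal{E}$. Hence $\Cal{O}$ has an interior point $B_0$.

Write $s=s(G)$ with $\|G^{-1}\|=1$ and $\|G\|=e^{d(s_0,s)}$. For a large constant $t$, choose $g\in\Id+\nu\Cal{E}_\Z$ nearest to $tB_0^{-1}G$. Then $t^{-1}gG^{-1}=B_0^{-1}+O(1/t)$. So we can fix $t$, independently of $s$, such that $B_1=tGg^{-1}$ lies in $\Cal{O}$. We have
\[ s=s(B_1g),\qquad N=t_0b\nu|\det g|\leq Ce^{n\,d(s_0,s)}. \]

Take $r>N$ with $r\equiv1\pmod N$, and let $q$ be as in Proposition~\ref{P:Orbifold}. Then $q$ is prime to $N$ and $q\geq2^r$. If every $\alpha_u$ lies in $(N\mu/q)\Z$, then $B\equiv\Id\pmod N$. The corresponding values of $\alpha_u/r$ are spaced at most $\mu2^{-r}$ apart. So for large $r$ we can choose them in $[1/3,2/3]$ with $\|B/r-B_1\|\leq C2^{-r}$. By \eqref{E:Dist},
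\[ d\big(s,s(Bg)\big)\leq C2^{-r}. \]
This is at most $\ep$ for an admissible $r\leq C(N+\log(1/\ep))$. Propositions~\ref{P:Orbifold} and~\ref{P:Cover} now realize $s(Bg)$ as a cusp shape of a manifold of volume at most $Cr^aN^{(n+2)^2}$, which is a bound of the required form.
\end{proof}

\begin{rem}
The fundamental groups of these manifolds all lie in the rational orthogonal group of the single form $f\oplus\innp{1,-1}$, so the manifolds are quasi-arithmetic. Up to scale, $f$ may be any rational positive definite form invariant under the holonomy. The manifolds are orientable if $M$ is, since $\Theta$ and the $\Ga_z$ then have determinant one.
\end{rem}

\subsection{Sharpness and the arithmetic rate}

\begin{proof}[Proof of Theorem~\ref{T:Rates}]
The holonomy representation of a flat manifold of dimension at least $2$ is reducible over $\Q$, by a theorem of Hiss and Szczepa\'nski \cite{HS}. So the connected space $\Cal{S}(M)$ is not a point. Fix $s_1$ in the interior of $\Omega$ that is represented by an integral form $f_1$ on the translation lattice. Then $d(s_1,\cdot)$ takes all sufficiently small positive values on $\Omega$.

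(a) The upper bound is Theorem~\ref{T:Main}. For the lower bound, a set that comes within $\ep$ of every point of $\Omega$ has at least $c/\ep$ elements. Burger, Gelander, Lubotzky and Mozes \cite{BGLM} proved that in each dimension at least $4$, the number of complete hyperbolic manifolds of volume at most $V$ is at most $e^{CV\log V}$ for large $V$. By the Margulis lemma each has at most $CV$ cusps. Hence $V(\ep)\log V(\ep)\geq c\log(1/\ep)$, which gives the claim.

(b) For the upper bound, let $\La$ be generated by $\Z^n\rtimes\Theta$ and the principal congruence subgroup of level $3t_0$ in $\Ort^+(L_{t_0})$. Its stabilizer of $\infty$ is $\Z^n\rtimes\Theta$. Write a point of $\Omega$ as $s(G)$ with $\|G^{-1}\|=1$ and $\|G\|\leq C$. Choose $g\in\Id+\nu\Cal{E}_\Z$ nearest to $C\ep^{-1}G$, so that $d(s(G),s(g))\leq\ep$. Proposition~\ref{P:Cover} with $B=\Id$ and $q=1$ realizes $s(g)$ in an arithmetic manifold of volume at most $C\ep^{-a}$.

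For the lower bound, let $\Hy^{n+1}/\La$ be arithmetic of volume at most $V$, with a cusp of shape $s'\neq s_1$ and $d(s_1,s')\leq1$. We show that
\begin{equation}\label{E:Gap}
d(s_1,s')\geq cV^{-4/n}.
\end{equation}
Place the cusp at $\infty$, so that its maximal horoball has height one and touches a $\La$--translate centered at $0$. Mark its translation lattice by an affine map realizing $d(s_1,s')$. The maximal cusp has volume at most $V$, so the marked basis vectors have length at most $CV^{1/n}$. Let $\iota$ be the inversion in the unit sphere. Conjugating a basis translation to the cusp at $0$ gives an element $\iota\,\eta_\ell(y)\,\iota\in\La$ with $0<|y|\leq CV^{1/n}$. The inversion fixes $\R^n$ in the linear model and exchanges $\ell$ with $2\ell'$. A direct computation then gives
\[ \operatorname{tr}\big(\eta_\ell(x)\,\iota\,\eta_\ell(y)\,\iota\big)=n+2+4\innp{x,y}+|x|^2|y|^2. \]

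Up to conjugacy, a noncocompact arithmetic lattice is commensurable with the integral orthogonal group of a rational form; see \cite[\S2.2]{McR07}. Its unipotent elements are rational, since they have rational powers. For $x$ in the translation lattice, the product above is thus rational and has an integral power, so its trace is an integer. Adding the traces for $x$ and $-x$ shows that $2|x|^2|y|^2\in\Z$.

Therefore $s'$ is represented by the form $F=4|y|^2\innp{\cdot,\cdot}$, whose matrix in the marked basis has integer entries of size at most $CV^{4/n}$. As $F$ is not proportional to $f_1$, some entry of $F/F_{11}-f_1/(f_1)_{11}$ has size at least $cV^{-4/n}$. This proves \eqref{E:Gap}. Finally, take a point of $\Omega$ at distance $2\ep$ from $s_1$. Any shape $s'$ within $\ep$ of it satisfies $0<d(s_1,s')\leq3\ep$. By \eqref{E:Gap}, $V_{\mathrm{ar}}(\ep)\geq c\,\ep^{-n/4}$.
\end{proof}

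\begin{rem}
The same arguments count shapes. For large $V$, hyperbolic manifolds of volume at most $V$ have at least $\exp(cV^{1/a})$ distinct cusp shapes in $\Omega$. The bound on the entries of $F$ shows that at most $CV^{2n+2}$ of these come from arithmetic manifolds of volume at most $V$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{Systoles of hyperbolic 4-manifolds}, arXiv:math/0612290.

\bibitem{BC} M. Baker and D. Cooper, \emph{A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3-manifolds}, J. Topol. \textbf{1} (2008), 603--642.

\bibitem{BT} M. Belolipetsky and S. Thomson, \emph{Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. \textbf{11} (2011), 1455--1469.

\bibitem{BHW} N. Bergeron, F. Haglund, and D. T. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. (2) \textbf{83} (2011), 431--448.

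\bibitem{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem{BGLM} M. Burger, T. Gelander, A. Lubotzky, and S. Mozes, \emph{Counting hyperbolic manifolds}, Geom. Funct. Anal. \textbf{12} (2002), 1161--1173.

\bibitem{CD} R. Charney and M. Davis, \emph{Strict hyperbolization}, Topology \textbf{34} (1995), 329--350.

\bibitem{CR} J. G. Chen and E. Rizzi, \emph{Cusp-transitive 4-manifolds with every cusp section}, arXiv:2408.05080.

\bibitem{CDP} M. Coornaert, T. Delzant, and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{DP} V. Dang and J. S. Purcell, \emph{Cusp shape and tunnel number}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1351--1366.

\bibitem{FZ} F. T. Farrell and S. Zdravkovska, \emph{Do almost flat manifolds bound?}, Michigan Math. J. \textbf{30} (1983), 199--208.

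\bibitem{GPS} M. Gromov and I. Piatetski-Shapiro, \emph{Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES \textbf{66} (1988), 93--103.

\bibitem{HP} M. F. Hagen and P. Patel, \emph{Quantifying separability in virtually special groups}, Pacific J. Math. \textbf{284} (2016), 103--120.

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{HS} G. Hiss and A. Szczepa\'nski, \emph{On torsion free crystallographic groups}, J. Pure Appl. Algebra \textbf{74} (1991), 39--56.

\bibitem{HrW} G. C. Hruska and D. T. Wise, \emph{Finiteness properties of cubulated groups}, Compos. Math. \textbf{150} (2014), 453--506.

\bibitem{LR} D. D. Long and A. W. Reid, \emph{All flat manifolds are cusps of hyperbolic orbifolds}, Algebr. Geom. Topol. \textbf{2} (2002), 285--296.

\bibitem{MS} D. McCoy and C. Sell, \emph{Cusp types of arithmetic hyperbolic manifolds}, arXiv:2410.10707.

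\bibitem{McR07} D. B. McReynolds, \emph{Arithmetic cusp shapes are dense}, Geom. Dedicata \textbf{129} (2007), 47--55; arXiv:math/0606508.

\bibitem{McR09} D. B. McReynolds, \emph{Controlling manifold covers of orbifolds}, Math. Res. Lett. \textbf{16} (2009), 651--662.

\bibitem{Mila} O. Mila, \emph{Nonarithmetic hyperbolic manifolds and trace rings}, arXiv:1712.06470.

\bibitem{Nim} B. E. Nimershiem, \emph{All flat three-manifolds appear as cusps of hyperbolic four-manifolds}, Topology Appl. \textbf{90} (1998), 109--133.

\bibitem{Sag} M. Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\bibitem{Wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
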